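\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calL{\mathcal{L}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}

\numberwithin{equation}{subsection}

\title{Petrie's Conjecture\\ in Dimensions Ten and Twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed manifold with the integral cohomology ring of $\CC\PP^5$ or $\CC\PP^6$ has the standard total Pontryagin class if it carries a nontrivial smooth circle action. This settles Petrie's conjecture in its first two open dimensions, with no hypothesis on the fixed points or the isotropy groups. It follows that only finitely many homotopy complex projective spaces of these dimensions admit a circle action.
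\end{abstract}

\maketitle

\section{Introduction}

\subsection{Petrie's conjecture} A {\em cohomology $\CC\PP^n$} is a closed smooth $2n$-manifold $M$ with $H^*(M,\ZZ)=\ZZ[x]/(x^{n+1})$, where $\deg x=2$. For each $n\geq3$, infinitely many total Pontryagin classes occur, even among manifolds homotopy equivalent to $\CC\PP^n$. Petrie \cite{Pe1} conjectured in 1972 that a nontrivial smooth circle action on a homotopy $\CC\PP^n$ forces
\begin{equation}\label{eq:standard}
p(M)=(1+x^2)^{n+1}.
\end{equation}
Dejter \cite{Dej} proved this for $n=3$ in 1976, and James \cite{Ja} for $n=4$ in 1985. To our knowledge no further dimension has been settled since.

For larger $n$ the conjecture is known under extra hypotheses. It holds for a cohomology $\CC\PP^n$ if the fixed set has at most four components (Wang \cite{Wa}, Yoshida \cite{Yo}, Tsukada--Washiyama \cite{TW}, Masuda \cite{Ma}). It holds if a torus of rank $n$ acts effectively (Petrie \cite{Pe2}), or one of rank $r$ with $n<4r-1$ (Dessai--Wilking \cite{DW}). It holds if there is an invariant stably almost complex structure with $c_1=(n+1)x$ (Hattori \cite{Ha}). For $n<12$, it holds if the action extends to an almost effective, cohomologically trivial $Pin(2)$-action with a fixed point (Dessai \cite{Des}).

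\subsection{Main results} In corollary \ref{c:main} we show that {\em every cohomology $\CC\PP^5$ or $\CC\PP^6$ with a nontrivial smooth circle action satisfies (\ref{eq:standard})}. We do not treat $n\geq7$, where the conjecture remains open.

The difficulty is that the tangent weights need not be those of a linear action, as Petrie's examples in \cite{Pe1} show. We work instead with the two components of the fixed set of the involution in $S^1$. When both have degree one, the weights are large enough to make an equivariant twisted Dirac index vanish (lemma \ref{lem:sum}). For $n=5$, the values of this index at the identity and at the involution then determine $p(M)$. For the remaining cases we use that the sums of the squared weights lie on a parabola whose leading coefficient is $p_1(M)$. A nonstandard $p_1$ separates the fixed points into two distant clusters (lemma \ref{lem:cluster}), and the congruences between the weights in the two clusters lead to a contradiction.

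\subsection{Other results and applications} The proof is an induction which passes through fixed sets of involutions. For this reason theorem \ref{th:main} is stated for manifolds which have only the mod $2$ cohomology of $\CC\PP^n$, together with an integral generator satisfying $\int x^n=1$. As an application, all but finitely many homotopy $\CC\PP^5$'s and $\CC\PP^6$'s have finite isometry group for every Riemannian metric (corollary \ref{c:finite}).

\subsection{Notations and conventions} Actions are smooth. Cohomology has rational coefficients unless others are indicated. In equivariant cohomology we set the generator of $H^2(BS^1,\ZZ)$ equal to $1$.

A multiset of positive integers is identified with its multiplicity function, and $[w]$ is the multiset with the single element $w$. We write $\prod T$ for the product of the elements of $T$. The distance from $w$ to $v\ZZ$ is denoted $|w|_v$. For finitely supported functions on the positive integers, $\delta\equiv\delta'\pmod v$ means that $\delta$ and $\delta'$ have the same push-forward under $w\mapsto|w|_v$. For $u\geq1$ and coprime integers $1<\alpha<\gamma$ we put
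$$\Delta(u;\alpha,\gamma)=[\alpha u]+[\gamma u]-[u]-[\alpha\gamma u].$$

\section{The weights of a circle action}\label{s:weights}

\subsection{Assumptions on the manifold and the action} Let $M$ be a closed connected oriented manifold of dimension $2n\geq6$ with a nontrivial circle action, and let $x\in H^2(M,\ZZ)$. We call $M$ {\em admissible} if
\begin{enumerate}
\item $H^*(M,\FF_2)=\FF_2[x]/(x^{n+1})$;
\item $\int_Mx^n=1$.
\end{enumerate}
Then $H^*(M)=\QQ[x]/(x^{n+1})$, and $w_2(M)=(n+1)x$ by Wu's formula. In sections \ref{s:weights}--\ref{s:proof}, $M$ is admissible.

\subsection{The fixed points} The action lifts to the line bundle $L$ with $c_1(L)=x$ (see \cite{HY}), and we also write $x$ for its equivariant Chern class. The circle bundle of $L$ is a mod $2$ homology sphere. Apply Smith's theorem to the action of $\ZZ/2^r$ on it, twisted by each character in turn, and use the Gysin sequence (cf. \cite{Br}, chapter VII). It follows that each component of $M^{\ZZ/2^r}$ has mod $2$ cohomology $\FF_2[x]/(x^{d+1})$ for some $d$, and that the character of $L$ distinguishes the components. For large $r$ this describes $M^{S^1}$.

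Since $\chi(M^{S^1})=n+1$, we can list the fixed components as $F_0,\cdots,F_n$, repeating one of dimension $2d$ exactly $d+1$ times. Let $a_i$ be the weight of $L$ on $F_i$, so that $a_i=a_j$ if and only if $F_i=F_j$. A change of lift translates the $a_i$. Let $T_i$ be the multiset of normal weights of $F_i$, taken positive, and let $P_i$ be the multiset of nonzero numbers $|a_i-a_j|$. These have the same size, and for a linear action they are equal.

\subsection{Isotropy submanifolds} An {\em isotropy submanifold} is a component $Y$ of some $M^{\ZZ/m}$, $m\geq1$, which contains a fixed point. It is orientable, because the components of $M^{\ZZ/2^r}$ are orientable and fixed sets of groups of odd order have complex normal bundles. We write $i\in Y$ if $F_i\subset Y$, and $|Y|=\chi(Y)$ for the number of such indices. Let $T_i(Y)\subset T_i$ consist of the weights tangent to $Y$, and let $P_i(Y)\subset P_i$ come from the $j\in Y$. We have
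$$H^*(Y^{S^1})=\QQ[x]\Big/\prod_{j\in Y}(x-a_j).$$
In the language of \cite{GM}, this is an affine slice of the fixed point arrangement, taken with multiplicities. The next two statements adapt facts due to Petrie \cite{Pe1} and Hsiang \cite{Hs} to our assumptions.

\begin{lemma}\label{lem:full}
\begin{enumerate}
\item[]
\item We have $\dim Y\leq2(|Y|-1)$. In case of equality we call $Y$ {\em full}, and then the integer $\deg Y=|\int_Yx^{|Y|-1}|$ is nonzero.
\item If $Y$ is full, each class in $H^{2k}_{S^1}(Y)$ agrees on $Y^{S^1}$ with a polynomial in $x$ of degree at most $k$.
\item If $Y'\subset Y$ are full, the equivariant Euler class of the normal bundle of $Y'$ in $Y$ agrees on the fixed set with
$$\pm\frac{\deg Y'}{\deg Y}\prod_{j\in Y,\ j\notin Y'}(x-a_j).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Put $e=|Y|-1$. The localization formula \cite{AB} expresses $\int_Y$ as a nonzero linear form on $H^*(Y^{S^1})$. This form kills the classes coming from degree less than $\dim Y$. As $1,x,\cdots,x^e$ is a basis, we get (1). If the polynomial in (2) had degree $k'$ with $k<k'\leq e$, its product with $x^{e-k'}$ would have nonzero integral, which is impossible. For (3), apply (2) to the Poincar\'e dual of $Y'$. It vanishes on the fixed components outside $Y'$, and its leading coefficient is found by integrating against $x^{|Y'|-1}$.
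\end{proof}

\begin{cor}\label{c:good}
\begin{enumerate}
\item[]
\item $T_i$ contains at most as many multiples of $m$ as $P_i$. If the numbers agree we call $m$ {\em good} at $i$. In that case the component $Y_m(i)$ of $M^{\ZZ/m}$ through $F_i$ is full, its indices are all $j$ with $a_j\equiv a_i\pmod m$, and $m$ is good at each of them.
\item Every prime power is good at every index, and $\deg F_i=1$. If $Y$ is full and $i\in Y$, then
\begin{equation}\label{eq:product}
\prod T_i(Y)=\frac{1}{\deg Y}\prod P_i(Y).
\end{equation}
\item Each element of $T_i(Y)$ divides an element of $P_i(Y)$. If $Y'\subset Y$ are full and $|Y|=|Y'|+1$, then $\deg Y'\leq2\deg Y$.
\end{enumerate}
\end{cor}
\begin{proof}
The $a_j$ with $j\in Y_m(i)$ are congruent modulo $m$, so (1) follows from lemma \ref{lem:full}(1). By (1), $\prod T_i$ divides $\prod P_i$, with equality only if all prime powers are good. Lemma \ref{lem:full}(3) gives $\prod T_i=\deg F_i\cdot\prod P_i$. This proves the first two assertions of (2), and lemma \ref{lem:full}(3) for $F_i\subset Y$ gives the third.

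If $w\in T_i(Y)$, then $Y_w(i)\subset Y$ is larger than $F_i$, so it contains another fixed component $F_j$, and $w$ divides $a_i-a_j$. Finally, let $l$ be the index of $Y$ outside $Y'$, and choose $i\in Y'$ with $|a_i-a_l|$ maximal. The normal weight $|a_i-a_l|\deg Y'/\deg Y$ divides an element of $P_i(Y)$, so it is at most $2|a_i-a_l|$.
\end{proof}

\subsection{Comparison with the linear weights} Put $\delta_i=T_i-P_i$. By corollary \ref{c:good}, the function $\delta=\delta_i$ satisfies
\begin{equation}\label{eq:delta}
\sum_{m|w}\delta(w)\leq0\quad\text{for all }m,\qquad\prod_ww^{\delta(w)}=1.
\end{equation}
So does $\Delta(u;\alpha,\gamma)$. Every number in the support of such a $\delta$ divides a number at which $\delta$ is negative. If $v$ is good at $i$ and divides $a_i-a_j$, the tangent representations of $\ZZ/v$ at $F_i$ and $F_j$ are isomorphic. Hence
\begin{equation}\label{eq:cong}
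\delta_i\equiv\delta_j\pmod v.
\end{equation}
We call a full $Y$ {\em linear} if $T_i(Y)=P_i(Y)$ for all $i\in Y$.

\begin{lemma}\label{lem:fold}
If $\delta$ satisfies (\ref{eq:delta}), is supported in $(0,3v/2)$, and $\delta\equiv0\pmod v$, then $\delta=0$.
\end{lemma}
\begin{proof}
We have $\delta(v)=0$. For $w\neq v$ put $\phi(w)=\log(w/|w|_v)$, which is zero for $w\leq v/2$ and positive otherwise. The hypotheses give $\sum\delta(w)\phi(w)=0$. For $w\geq3v/4$ we have $\delta(w)\leq0$. For $v/2<w<3v/4$ we have $\delta(w)+\delta(2w)\leq0$ and $\phi(w)<\log3<\phi(2w)$. Grouping each such $w$ with $2w$, we see that the sum is negative unless $\delta$ vanishes above $v/2$. The congruence then gives $\delta=0$.
\end{proof}

The next lemma is familiar for isolated fixed points; see for instance \cite{Jang}.

\begin{lemma}\label{lem:pair}
For any isotropy submanifold $Y$, each positive integer occurs an even number of times in $\sum_{i\in Y}T_i(Y)$.
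\end{lemma}
\begin{proof}
The equivariant signature of $Y$ is constant. By \cite{AS}, section 6, it is the sum over the fixed components $F$ of the signature of $F$ twisted by $\bigotimes_w\Lambda_{t^w}N_w\otimes S_{t^w}N_w$, where $N_w$ is the normal summand of weight $w$. In $K(F)[[t]]$ this twist is congruent to $1+2\sum_w\sum_{k\geq1}t^{kw}\psi^kN_w$ modulo $4$. The signature twisted by a bundle $E$ has the parity of $\chi(F)\rk E$. Therefore $\sum_F\sum_w\chi(F)\rk(N_w)t^w/(1-t^w)$ vanishes modulo $2$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $Y$ be full with $|Y|=3$. Then $\deg Y=h^2$ for a positive integer $h$, and $T_i(Y)=P_i(Y)/h$ for all $i\in Y$. If $Y$ has fewer than three fixed components, then $h=1$.
\end{lemma}
\begin{proof}
Call the indices $0,1,2$. The case $Y=F_0$ is clear. Let $a_0=a_1\neq a_2$ and $v=|a_0-a_2|$. Then $T_0(Y)=\{v/\deg Y\}$, and lemma \ref{lem:pair} gives $T_2(Y)=\{w,w\}$ with $w^2=v^2/\deg Y$. Since $\ZZ/w$ acts trivially on $Y$, $w$ divides $v/\deg Y$. Hence $\deg Y=1$.

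Now let the $a_i$ be distinct. We claim that $T_i(Y)=\{w_{ij},w_{ik}\}$ for numbers $w_{ij}=w_{ji}$. Lemma \ref{lem:pair} gives this unless, say, $T_2(Y)=\{w,w\}$. In that case $w$ divides all weights, and $T_0(Y)=T_1(Y)=\{u,u'\}$. Localizing $\int_Y1=0$ gives $uu'=2w^2$, so $\{u,u'\}=\{w,2w\}$ and the claim holds again. By (\ref{eq:product}), the three ratios $|a_i-a_j|/w_{ij}$ all equal $\sqrt{\deg Y}$.
\end{proof}

\section{The involution and the index theorem}\label{s:involution}

\subsection{Twisted Dirac operators} Let $k\geq0$ with $2k\equiv n+1\pmod2$. After passing to the double cover of $S^1$, the action lifts to the $Spin^c$-structure with determinant $L^{2k}$. Let $\chi_k(t)$ be the equivariant index of its Dirac operator, so that $\chi_k(1)=\int_Me^{kx}\hat A(M)$. Let $\Sigma_i$ be the sum of the elements of $T_i$. We use the vanishing argument of Atiyah--Hirzebruch \cite{AH} and Hattori \cite{Ha}.

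\begin{lemma}\label{lem:vanish}
If there is a real number $y$ with $\Sigma_i>2k|a_i-y|$ for all $i$, then $\chi_k=0$. Such a $y$ exists if $\Sigma_i+\Sigma_j>2k|a_i-a_j|$ for all $i,j$.
\end{lemma}
\begin{proof}
In the Lefschetz formula, the contribution of $F_i$ is $O(t^{ka_i+\Sigma_i/2})$ at $t=0$ and $O(t^{ka_i-\Sigma_i/2})$ at $t=\infty$. So $t^{-ky}\chi_k(t)$ tends to zero at both ends of the positive real axis. As $\chi_k$ is a Laurent polynomial in $t^{1/2}$, it vanishes. For the second assertion, finitely many open intervals which meet pairwise have a common point.
\end{proof}

For homotopy $\CC\PP^3$'s, the conclusion about $p_1$ in the following proposition is Dejter's theorem \cite{Dej}, and the weights are those of Petrie's examples. We need the statement for admissible manifolds.

\begin{prop}\label{p:three}
Let $n=3$. Then either $M$ is linear, or after a translation
$$\{a_i\}=\{0,u,\alpha\gamma u,(\alpha\gamma+1)u\},\qquad\delta_i=\Delta(u;\alpha,\gamma)\quad\text{for all }i.$$
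In the second case we call $M$ {\em exotic}; then $T_i=\{2|a_i-\bar a|,\alpha u,\gamma u\}$, where $\bar a$ is the mean of the $a_i$. In both cases $\Sigma_i\geq|a_i-a_j|$ for all $i,j$, and $p_1(M)=4x^2$.
\end{prop}
\begin{proof}
We may take the action to be effective. Suppose $|Y_p(i)|=3$ for some prime $p$. Lemma \ref{lem:plane} and corollary \ref{c:good}(3) give $h=1$, so $\delta_j=0$ at these three indices. Every $m$ is then good at the fourth index too, and $M$ is linear.

Otherwise, for each $i$, the three numbers $a_i-a_j$ are pairwise coprime. If one of them is zero, all differences are at most $2$ and $M$ is linear. So let the $a_i$ be distinct. Each $v>1$ in $P_i$ is the product of the weights dividing it. Call $v$ broken if it is not itself a weight, that is, not good. If no difference is broken, $M$ is linear. A broken difference is at least $6$ and uses two of the three weights, so each of its two ends has a neighbour at distance $1$. Thus $\{a_i\}=\{0,1,N-1,N\}$, and at most one difference is broken at each index.

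Let $v=\alpha\gamma$ be broken at $i$, so that $T_i=\{\alpha,\gamma,v'\}$ with $v'=|a_i-a_j|=v\pm1$. By (\ref{eq:cong}) and lemma \ref{lem:fold}, $\delta_j\neq0$. Hence $T_j=\{\alpha',\gamma',v'\}$, and the two pairs have the same image under $|\cdot|_{v'}$. The image of $\{\alpha,\gamma\}$ is $\{\alpha,\gamma\}$, except when $2\gamma=v'+1$, in which case it is the pair of even numbers $\{2,\gamma-1\}$. So the image determines the pair, and $\alpha'\gamma'=v$. This forces $v=N-1$, and both differences $N-1$ are broken. Since $\alpha$ and $\gamma$ are good, the factorization is the same at the two ends of each. Thus $M$ is exotic.

The inequality is now clear. Lemma \ref{lem:vanish} applies with $k=1$: in the linear case $\Sigma_i+\Sigma_j\geq4|a_i-a_j|$, and in the exotic case we take $y=\bar a$. The equation $\chi_1(1)=0$ says $p_1(M)=4x^2$.
\end{proof}

\subsection{Notations concerning the involution} From now on the action on $M$ is effective, which we arrange by dividing by its kernel. Then $M^{\ZZ/2}$ has two components $Z$ and $Z'$, corresponding to the two parities of the $a_i$. We take $|Z|\geq|Z'|$. Both are full, with odd degrees $g$ and $g'$, and we orient them so that the top power of $x$ is positive. Let $\nu,\nu'$ be their normal bundles. Let $O_i$ be the multiset of odd elements of $T_i$. By lemma \ref{lem:full}(3), the ordinary Euler class of $\nu$ is $gx^{|Z'|}$, and
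\begin{equation}\label{eq:odd}
\prod O_i=g\prod_{j\in Z'}|a_i-a_j|\qquad(i\in Z).
\end{equation}
The same holds with $Z$ and $Z'$ exchanged. If $g=1$, $|Z|\geq4$ and $S^1$ acts nontrivially on $Z$, then $Z$ is admissible.

We need two instances of the Lefschetz formula \cite{AS} at the involution. If $n$ is even, the $G$-signature theorem gives
\begin{equation}\label{eq:sign}
1=g\int_Z\calL(Z)\calL(\nu)^{-1}x^{|Z'|},
\end{equation}
where $\calL$ is the Hirzebruch class. (This is a classical way to restrict degrees of fixed components; see \cite{DL}.) If $n$ is odd, put
$$A_k(Z)=\int_Ze^{kx}\hat A(Z)\prod_j\frac{1}{2\cosh(y_j/2)},$$
where $\pm y_j$ are the formal roots of $\nu$, and define $A_k(Z')$ likewise. There is a complex number $\lambda$ of modulus one, independent of $k$, such that
\begin{equation}\label{eq:lefschetz}
\chi_k=0\quad\Longrightarrow\quad A_k(Z)=(-1)^k\lambda A_k(Z').
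\end{equation}

\begin{lemma}\label{lem:triple}
A component of $M^{\ZZ/2}$ with three indices is linear and has degree one.
\end{lemma}
\begin{proof}
Call the indices $0,1,2$ and put $v_{ij}=|a_i-a_j|$. Suppose the odd number $h$ of lemma \ref{lem:plane} has a prime factor $p$. Then the $v_{ij}$ are nonzero. Let $q$ be the largest power of $p$ dividing all of them, so that at most one $v_{ij}/h$ is divisible by $q$. Apply (\ref{eq:product}) to $Y_q(0)$ and take $2$-adic valuations. We find that the sum of $\ord_2(v_{ij})$ over those $j\neq i$ with $q\nmid v_{ij}/h$ is the same for $i=0,1,2$.

If $q$ divides no $v_{ij}/h$, the three $v_{ij}$ have equal valuation. This is impossible, as one is the sum of the other two. If $q$ divides $v_{01}/h$, comparing $i=0$ with $i=2$ shows that $v_{12}$ is odd, which is also impossible.
\end{proof}

\begin{lemma}\label{lem:sum}
Suppose $2\leq|Z'|\leq|Z|\leq4$ and $g=g'=1$. Then $\chi_1=0$ if $n$ is odd, and $\chi_{1/2}=0$ if $n$ is even.
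\end{lemma}
\begin{proof}
Let $E_i$ be the sum of the even weights at $i$. Then $E_i\geq|a_i-a_l|$ whenever $a_l$ has the parity of $a_i$, by (\ref{eq:product}), lemma \ref{lem:triple} and proposition \ref{p:three}. Let $d_i$ be the distance from $a_i$ to the nearest $a_l$ of the other parity. By (\ref{eq:odd}) and the inequality of the means, $\Sigma_i\geq E_i+2d_i$. If $a_i$ and $a_j$ have different parities, then $E_i\geq|a_i-a_j|-d_j$. So $\Sigma_i+\Sigma_j>2|a_i-a_j|$ for all $i,j$, and lemma \ref{lem:vanish} applies.
\end{proof}

\section{Consequences of a nonstandard first Pontryagin class}\label{s:cluster}

\subsection{The parabola} Write $p_1(M)=bx^2$ and $\beta=n+1-b$. The index
$$\int_Me^{(n+1)x/2}(e^x-1)^{n-2}\hat A(M)$$
is an integer, and it exceeds its value for $\CC\PP^n$ by $\beta/24$. This gives the well-known congruence (cf. \cite{Des})
\begin{equation}\label{eq:24}
\beta\in24\ZZ.
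\end{equation}
By lemma \ref{lem:full}(2), the equivariant first Pontryagin class is a polynomial $\pi(x)=bx^2+\cdots$, with $\pi(a_i)=\sum_{w\in T_i}w^2$. Put
$$\zeta(x)=\sum_j(x-a_j)^2-\pi(x)=\beta x^2+\cdots.$$
Then $\zeta(a_i)=-\sum_w\delta_i(w)w^2$. This is nonnegative by (\ref{eq:delta}), because $w^2=\sum_{m|w}J_2(m)$ with Jordan's totient $J_2(m)>0$. If the same $\delta_i$ occurs at three different fixed components, then $\beta=0$.

Let $N=\max|a_i-a_j|$.

\begin{lemma}\label{lem:cluster}
If $n\leq6$ and $\beta\neq0$, two consecutive values among the $a_i$ differ by more than $2N/3$.
\end{lemma}
\begin{proof}
Put $\theta_j=(a_j-\min_la_l)/N$. By (\ref{eq:24}), one of $\pi$ and $\zeta$ has leading coefficient at most $-17$. Both lie between $0$ and $\sum_j(x-a_j)^2$ at every $x=a_i$. Hence
$$17\theta_i(1-\theta_i)\leq\sum_j(\theta_i-\theta_j)^2.$$
Let $\theta$ be the largest $\theta_j\leq1/2$, let $1-\theta'$ be the smallest $\theta_j>1/2$, and let $k$ be the number of $j$ with $\theta_j>1/2$. Suppose $1-\theta-\theta'\leq2/3$. Then
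$$17\theta(1-\theta)-(6-k)\theta^2-(k-1)(1-\theta)^2-4/9\leq0.$$
The left side is concave in $\theta$. It is positive at $1/2$, and at $k/21$ it equals $(20k^2-126k+245)/441>0$. So $\theta<k/21$. In the same way $\theta'<(7-k)/21$. Thus $\theta+\theta'<1/3$, a contradiction.
\end{proof}

\subsection{The two clusters} In the rest of this section $n\leq6$, $\beta\neq0$, and there are at least three fixed components. The gap in lemma \ref{lem:cluster} divides the indices into two {\em clusters}, whose diameters add up to less than $N/3$. We call a distance $|a_i-a_j|$ {\em near} or {\em far} according as $i$ and $j$ lie in the same cluster or not. A far $v\in P_i$ has $\delta_i(v)\leq0$, with equality if and only if it is good. If $\delta_i(w)>0$, then $w\leq N/2$.

\begin{lemma}\label{lem:nonzero}
\begin{enumerate}
\item[]
\item If all odd elements of $P_i$ are far, then $\delta_i$ vanishes on odd numbers.
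\item No $\delta_i$ is zero, and each cluster has at least two indices.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing some far distances by equally many numbers at most $N/2$ decreases their product. So (1) follows from (\ref{eq:odd}). The same argument shows that $\delta_i=0$ if $i$ is alone in its cluster. If some $\delta_i$ vanishes, (\ref{eq:cong}) and lemma \ref{lem:fold} give $\delta_j=0$ on the other cluster, and then on both. This contradicts $\beta\neq0$.
\end{proof}

\begin{lemma}\label{lem:signed}
Let $v=|a_i-a_j|$ be far and good, with $v/2\notin T_i$. Put $\rho(w)=w/(w-v)$. Then
$$\prod_{w>v/2,\ w\neq v}\rho(w)^{\delta_i(w)-\delta_j(w)}=1.$$
If $\delta_i$ and $\delta_j$ agree above $v/2$, they are equal.
\end{lemma}
\begin{proof}
Give the normal bundle of $Y=Y_v(i)$ the complex structure in which all weights of $\ZZ/v$ lie in $(0,v/2)$. A weight $w$ then becomes the signed weight $\tilde w=\pm w$ with $\tilde w\equiv|w|_v\pmod v$. For $l\notin Y$, the numbers $a_i-a_l$ and $a_j-a_l$ are congruent modulo $v$, and one of them is less than $v/2$ in absolute value. So the same sign moves both into $(0,v/2)$ modulo $v$. Evaluating the Euler class of lemma \ref{lem:full}(3) at $a_i$ and $a_j$ therefore gives $\prod\tilde w^{\delta_i(w)}=\prod\tilde w^{\delta_j(w)}$. By (\ref{eq:cong}) we may replace $\tilde w$ by $\tilde w/|w|_v$, which is $1$ below $v/2$ and $\rho(w)$ above. The last assertion follows from (\ref{eq:cong}).
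\end{proof}

\section{The Pontryagin classes}\label{s:main}

Two configurations need separate arguments. The first is the following; its proof is the longest part of the paper and occupies section \ref{s:proof}.

\begin{prop}\label{p:sphere}
Suppose $|Z'|=2$.
\begin{enumerate}
\item If $n=4$, then $g=g'=1$.
\item If $n=5$ and $gg'>1$, then $\chi_1=0$ and $\beta=0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{p:fourthree}
Suppose $|Z|=4$, $|Z'|=3$, $g=1$, and there are at least five fixed components. Then $\beta=0$.
\end{prop}
\begin{proof}
Assume $\beta\neq0$. By lemma \ref{lem:triple}, $Z'$ is linear. By proposition \ref{p:three}, $Z$ is linear or exotic. Lemma \ref{lem:nonzero} shows that $Z$ meets both clusters, and that $Z'$ does so too if $Z$ is linear.

Let $i,j$ lie in the same linear component of $M^{\ZZ/2}$ and in different clusters. Then $v=|a_i-a_j|$ is good. The functions $\delta_i,\delta_j$ are supported on odd numbers, so they are positive only at numbers at most $N/3$. Form a multiset $R$ of values $a_l$ of the other parity as follows. A value $a_l$ far from $a_i$ occurs $-\delta_i(|a_i-a_l|)$ times, and a value far from $a_j$ occurs $-\delta_j(|a_j-a_l|)$ times. With $G(x)=\prod_{r\in R}(x-r)$, lemma \ref{lem:signed} says that $G(a_i)=G(a_j)$. The divided difference of $G$ at $a_i,a_j$ is a sum of $|R|$ odd numbers, so $|R|$ is even. If $R=\{r,r'\}$, then $r+r'=a_i+a_j$. In that case $r$ and $r'$ lie in different clusters, and $\delta_i,\delta_j$ agree above $v/2$. Thus $|R|\leq2$ implies $\delta_i=\delta_j$.

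{\em Case 1: $Z$ is linear.} For $i,j\in Z$ we have $|R|\leq3$. So $\delta_i$ is independent of $i\in Z$, and it is negative at no more than one far distance $f$. Goodness is shared by the two ends of a difference, so $f$ is also the only far distance at which $\delta_i$ can be negative for $i\in Z'$. Since $|\rho(f)|>1$, lemma \ref{lem:signed} shows that $\delta_i$ is independent of $i\in Z'$. One of $Z,Z'$ contains three fixed components, so $\beta=0$.

In the remaining cases $Z$ is exotic, with parameters $u,\alpha,\gamma$ and $u$ even. It has two indices in each cluster.

{\em Case 2: $Z'$ lies in one cluster.} For both $l\in Z$ in the other cluster, lemma \ref{lem:nonzero}(1) gives $\delta_l=\Delta(u;\alpha,\gamma)$. So all far distances at $i\in Z'$ are good, and $\delta_i$ is supported on odd numbers below $N/3$. Let $v=|a_i-a_l|$. The number $|\alpha\gamma u|_v$ is a near distance between $Z'$ and $Z$, hence odd. So the push-forward of $\delta_l$ is positive at the even number $\alpha u\leq N/3$. This contradicts (\ref{eq:cong}).

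{\em Case 3: $Z'$ has indices $i,i'$ in one cluster and $j$ in the other.} The multisets $R$ for $(i,j)$ and $(i',j)$ have the same elements in the cluster of $i$, and these make up half of each. So they have the same size. Suppose $a_i\neq a_{i'}$. If $|R|\leq2$, then $\delta_i=\delta_j=\delta_{i'}$ and $\beta=0$. If $|R|=4$, all odd weights on $Z'$ are at most $N/3$, so $O_i=O_j=O_{i'}$ by (\ref{eq:cong}). Then $p_1(\nu')=0$ by lemma \ref{lem:full}(2), while $p_1(Z')=3x^2$ by the signature theorem. So $b=3$, contradicting (\ref{eq:24}).

Finally let $a_i=a_{i'}$, so that $F_i$ is a $2$-sphere. The group $\ZZ/v$ acts trivially on $Z'$ and splits $\nu'$ into complex bundles of weights $w\in(0,v/2)$. For each $l\in Z$ with $a_l\notin R$, subtract from $\nu'$ the equivariant line bundle with Chern class $\pm(x-a_l)$, choosing the sign so that its $\ZZ/v$-weight lies in $(0,v/2)$. Call the result $\eta=\sum\eta_w$.

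On the fixed set, the summands with far weights cancel in $\eta$. This is clear at the point $F_j$. On $F_i$, such a summand of $\nu'$ is the normal bundle of $F_i$ in a full isotropy submanifold with indices $i,i',l$. Its Euler class is $\pm(x-a_l)$ by lemmas \ref{lem:full}(3) and \ref{lem:plane}. So $\eta_w$ has only the $S^1$-weight $w$ on both components. The linear polynomial $c_1(\eta_w)$ then has equal values at $a_i$ and $a_j$, so it is constant, and $\eta_w$ has degree zero on $F_i$. Consequently the equivariant class $p_1(\eta)$ is the constant $\sum w^2\rk\eta_w$ on the fixed set of $Z'$. Hence $b=3+(4-|R|)$, and (\ref{eq:24}) gives $\beta=0$.
\end{proof}

\begin{theorem}\label{th:main}
Let $M$ be admissible with $4\leq n\leq6$, and suppose the action has at least $n-1$ fixed components. Then $p(M)=(1+x^2)^{n+1}$ in $H^*(M,\QQ)$.
\end{theorem}
\begin{proof}
We go through the possible pairs $(|Z|,|Z'|)$. If $|Z'|=1$, then $g=1$ by corollary \ref{c:good}(3), and $p(\nu)=1+x^2$. Write $p_2(M)=b_2x^4$.

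{\em The case $n=4$.} The signature theorem gives $7b_2=45+b^2$, so it is enough to show $b=5$. For $(4,1)$, formula (\ref{eq:sign}) reads $(b-2)/3=1$. For $(3,2)$, proposition \ref{p:sphere} and lemma \ref{lem:sum} give $\chi_{1/2}(1)=0$, that is, $15-30b+7b^2-4b_2=0$. Eliminating $b_2$ gives $(b-5)(3b+1)=0$.

{\em The case $n=5$.} For $(5,1)$, write $p(Z)=1+r_1x^2+r_2x^4$, so that $7r_2=45+r_1^2$. We have $\chi_0=0$ by lemma \ref{lem:vanish}, and (\ref{eq:lefschetz}) gives $A_0(Z)=\pm1/32$. This reads $7r_1^2-4r_2+30r_1+75=\pm360$, or
$$3r_1^2+14r_1+23=\pm168.$$
The only integer solution is $r_1=5$. So $p(Z)=(1+x^2)^5$, which determines $p(M)$.

For the other two pairs we show that $\chi_1=0$ and $b=6$. Then $\chi_1(1)=0$, which reads $48-40b+7b^2-4b_2=0$, gives $b_2=15$.

For $(3,3)$, lemmas \ref{lem:triple} and \ref{lem:sum} give $g=g'=1$ and $\chi_1=0$. Both components have $p_1=3x^2$, so $A_k(Z)=A_k(Z')=(4k^2+2-b)/64$. Formula (\ref{eq:lefschetz}) for $k=0,1$ gives $b=2$ or $b=6$, and (\ref{eq:24}) excludes the former.

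For $(4,2)$, we may assume $g=g'=1$ by proposition \ref{p:sphere}. Then $\chi_1=0$ by lemma \ref{lem:sum}. The action on $Z$ is nontrivial, so $p_1(Z)=4x^2$ by proposition \ref{p:three}. Hence $A_1(Z)=(4-b)/32$, while $A_1(Z')=1/16$. Again (\ref{eq:lefschetz}) and (\ref{eq:24}) give $b=6$.

{\em The case $n=6$.} For $(6,1)$, the case $n=5$ applies to $Z$, so $p(M)|_Z=(1+x^2)^7$. For $(5,2)$, formula (\ref{eq:sign}) reads
$$3=g\int_Z(p_1(Z)-p_1(\nu))x^2.$$
The integral is an integer. Also $g=\int_Zx^4$ is a square, because the intersection form of $Z$ is unimodular of rank one. So $g=1$, and the case $n=4$ gives $p(Z)=(1+x^2)^5$. Then $p_1(\nu)=2x^2$ and $p_2(\nu)=e(\nu)^2=x^4$, so again $p(M)|_Z=(1+x^2)^7$. For both pairs this determines $p_1(M)$ and $p_2(M)$, and the signature theorem determines $p_3(M)$.

For $(4,3)$, formula (\ref{eq:sign}) reads $g^2=1$, and $g'=1$ by lemma \ref{lem:triple}. So $b=7$ by proposition \ref{p:fourthree}, and $\chi_{1/2}(1)=0$ by lemma \ref{lem:sum}. Write $p_2(M)=(21+d_2)x^4$ and $p_3(M)=(35+d_3)x^6$. The signature theorem gives $62d_3=91d_2$, and $\chi_{1/2}(1)=0$ gives $d_3=14d_2$. Hence $d_2=d_3=0$.
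\end{proof}

\begin{cor}\label{c:main}
Let $M$ be a cohomology $\CC\PP^n$ with $n=5$ or $6$. If $M$ has a nontrivial smooth circle action, then $p(M)=(1+x^2)^{n+1}$.
\end{cor}
\begin{proof}
With at most four fixed components this is the theorem of \cite{Wa}, \cite{Yo}, \cite{TW} and \cite{Ma} recalled in the introduction. Otherwise theorem \ref{th:main} applies, and $H^*(M,\ZZ)$ has no torsion.
\end{proof}

\section{Proof of proposition \ref{p:sphere}}\label{s:proof}

Here $n=4$ or $5$ and $|Z'|=2$. If $n=4$, then $Z$ is linear and $g=1$ by lemma \ref{lem:triple}.

\subsection{Reductions}\label{ss:reductions} Let $i\in Z$ and let $q$ be an odd prime power. Corollary \ref{c:good} for $q$ and $2q$ shows that $O_i$ contains at least as many multiples of $q$ as the odd part of $P_i$. So both elements of $O_i$ are divisible by the greatest common divisor of the two odd elements of $P_i$.

Suppose $Z'=F_s$ is a fixed sphere, so that $g'=1$. Choose $i\in Z$ with $|a_i-a_s|$ maximal. The elements of $O_i$ are odd multiples of $|a_i-a_s|$ and at most twice as large. Hence $g=1$, and we are done.

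So we may assume that $Z'$ has two fixed points, at which $L$ has weights $c$ and $-c$ for an integer $c>0$. The even weight at each of them is $2c/g'$.

Suppose $|Y|=5$ for $Y=Y_q(s)$, where $s\in Z'$ and $q\nmid c$ is an odd prime power. The normal weight $2c\deg Y$ at $s$ is even, so it equals $2c/g'$, and $\deg Y=g'=1$. The normal weights of $Y$ at the indices of $Z$ are then odd, so $Z\subset Y$. Corollary \ref{c:good}(3) gives $g=1$, and again we are done. We assume from now on that this does not happen.

\begin{lemma}\label{lem:linear}
Let $s\in Z'$, let $q\nmid c$ be an odd prime power, and put $Y=Y_q(s)$. There is an odd $h$ with $T_j(Y)=P_j(Y)/h$ for all $j\in Y$. In particular, for each index $i\neq s$ of $Y$, the only element of $O_i$ divisible by $q$ is $|a_i-a_s|/h$.
\end{lemma}
\begin{proof}
All indices of $Y$ other than $s$ lie in $Z$. For $|Y|\leq3$ use (\ref{eq:product}) and lemma \ref{lem:plane}. Otherwise let the indices be $s,1,2,3$. Since $|O_i|=2$, the component of $Y\cap Z$ through each of $F_1,F_2,F_3$ has positive dimension, and hence at least two indices. So there is a single such component $Y'$, with $|Y'|=3$. It is not a surface, so it is full. Let $h$ be given by lemma \ref{lem:plane} for $Y'$. Put $\mu_i=|a_i-a_s|$ and $\kappa=h^2/\deg Y$. The normal bundle of $Y'$ in $Y$ has Euler class $\pm\kappa(x-a_s)$ and weights $\kappa\mu_i$, and
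$$\prod T_s(Y)=\kappa\mu_1\mu_2\mu_3/h^2.$$

If the $\mu_i$ are distinct, lemma \ref{lem:pair} gives $T_s(Y)=\{\kappa\mu_1,\kappa\mu_2,\kappa\mu_3\}$, so $\kappa=1/h$. If $\mu_1=\mu_2$, it gives $T_s(Y)=\{w,w,\kappa\mu_3\}$, so $w=\mu_1/h$, and we must still show $\kappa=1/h$. When $h=1$, both $1/\kappa=\deg Y$ and the Euler number $\kappa^2\deg Y'=\kappa^2$ are integers, so $\kappa=1$. When $h>1$, the values $a_1,a_2,a_3$ are distinct. By lemma \ref{lem:full}(2), the equivariant class $p_1(Y)$ is then the polynomial
$$\sum_{i=1}^3(x-a_i)^2/h^2+\kappa^2(x-a_s)^2.$$
Evaluating it at $a_s$ gives $\kappa=1/h$.
\end{proof}

\subsection{Further notations} For $i\in Z$ put $e_i=|a_i|-c$, $\epsilon_i=|e_i|$ and $m_i=|a_i|+c=2c+e_i$. The odd elements of $P_i$ are $m_i$ and $\epsilon_i$, and their common divisors are the common divisors of $m_i$ and $c$. For $a_i\neq0$, let $s(i)\in Z'$ be the index at distance $m_i$ from $a_i$.

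\begin{lemma}\label{lem:types}
\begin{enumerate}
\item[]
\item Each $i\in Z$ with $a_i\neq0$ has one of the following types.
\begin{enumerate}
\item[(I)] $O_i=\{m_i,g\epsilon_i\}$, and $\epsilon_i\mid c$ if $g>1$.
\item[(II)] $g=1$, $\epsilon_i\mid c$, and $O_i=\{\alpha\epsilon_i,\gamma\epsilon_i\}$ with $m_i=\alpha\gamma\epsilon_i$ and $\alpha,\gamma>1$ coprime.
\end{enumerate}
\item Let $i\in Z$, $s\in Z'$ and $|a_i-a_s|\in O_i$. If $w$ divides $|a_i-a_s|$ but not $c$, then $\delta_s(w)=0$ and $w$ is good at $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Some prime power divides $m_i$ but not $\epsilon_i$. By lemma \ref{lem:linear}, some element of $O_i$ divides $m_i$. If $\epsilon_i\nmid m_i$, then in the same way some element of $O_i$ divides $\epsilon_i$ but not $m_i$. Formula (\ref{eq:odd}) then gives type (I) with $g=1$.

If $\epsilon_i\mid m_i$, then $\epsilon_i\mid c$, and $O_i=\{\alpha\epsilon_i,\gamma\epsilon_i\}$ with $\alpha\gamma=gm_i/\epsilon_i$ by section \ref{ss:reductions}. For a prime $p$ dividing $m_i/\epsilon_i$, apply lemma \ref{lem:linear} to the least power of $p$ not dividing $\epsilon_i$. It shows that $p$ divides exactly one of $\alpha,\gamma$, and that this one divides $m_i/\epsilon_i$. If it is the same one for all $p$ we get type (I), and otherwise type (II).

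(2) Choose a prime power $q\mid w$ with $q\nmid c$. In lemma \ref{lem:linear} we must have $h=1$, so $\delta_s$ vanishes on all multiples of $q$.
\end{proof}

\subsection{Position of the clusters}\label{ss:position} We use the following observation twice. Suppose $\beta\neq0$ and $\epsilon_i\mid c$ for all $i\in Z$. Then $|a_i|\leq2c$, so $N\leq4c$ and $2c$ is far. Each $\epsilon_i\leq c\leq N/2$ is near. Thus $\epsilon_i<N/3<c$, no $a_i$ is zero, and the clusters consist of the positive and of the negative $a_i$. Each $m_i$ is far, and by lemma \ref{lem:nonzero}(2) both clusters meet $Z$.

\subsection{The case $g=1$, $g'>1$} Call $i\in Z$ {\em unbroken} if $O_i=\{m_i,\epsilon_i\}$. This includes the case $a_i=0$, and every other index has type (II). Let $A$ and $B$ be the multisets of divisors of $c$ in $\sum_{i\in Z}O_i$ and in $\sum_{s\in Z'}O_s$ respectively.

An odd $w\nmid c$ has a prime power factor $q\nmid c$. If $w\in O_i$, then $w$ divides $m_i$ or $\epsilon_i$, so $i$ lies in one of the $Y_q(s)$. By lemma \ref{lem:linear}, $w$ therefore occurs equally often in the two sums. So $|A|=|B|$, and $\prod B=g'^2\prod A$ by (\ref{eq:odd}). Also $A\equiv B\pmod2$ by lemma \ref{lem:pair}, where here we mean that the multiplicities have the same parity. Since $g'>1$, it follows that $|A|\geq2$ and that some element of $A$ is less than $c$. Indices of type (II) contribute nothing to $A$. Hence there are unbroken indices $i\neq j$ with $\epsilon_i\mid c$, $\epsilon_j\mid c$ and $\epsilon_i\leq c/2$. Put $s=s(i)$. By lemma \ref{lem:types}(2), $m_i\geq3c/2$ is good.

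Suppose $Z$ is linear. Then $\delta_i=0$, so $\delta_s\equiv0\pmod{m_i}$. By lemma \ref{lem:types}(2), $\delta_s$ is negative only at divisors of $2c$ and at numbers $m_l$ with $l$ of type (II). For such $l$ we have $15\epsilon_l\leq m_l\leq2c+\epsilon_l$, so $m_l\leq15c/7<3m_i/2$. Lemma \ref{lem:fold} gives $\delta_s=0$, contradicting $g'>1$. This proves proposition \ref{p:sphere}(1).

So $n=5$ and $Z$ is exotic, with parameters $u,\alpha,\gamma$ and mean $\bar a$. Put $J=(\alpha^2-1)(\gamma^2-1)u^2$. Then $\zeta(a_l)=J$ for each unbroken $l$. If $\beta=0$, it follows that $\zeta$ is the constant $J$. For $s'\in Z'$ we get
$$\Sigma_{s'}^2\geq\pi(a_{s'})\geq\sum_{l\in Z}(a_{s'}-a_l)^2-J>4(a_{s'}-\bar a)^2,$$
because $\sum_{l\in Z}(a_l-\bar a)^2=(\alpha^2\gamma^2+1)u^2>J$. For $l\in Z$ we have $\Sigma_l>2|a_l-\bar a|$. So $\chi_1=0$ by lemma \ref{lem:vanish}, as required.

It remains to exclude $\beta\neq0$. Then $\zeta$ takes the value $J$ at most twice, so the two indices of $Z$ other than $i,j$ have type (II). Section \ref{ss:position} applies, and $Z$ has two indices in each cluster. Let $i'\in Z$ be given by $a_i+a_{i'}=2\bar a$. The distance $|a_i-a_{i'}|$ is far and good. By (\ref{eq:cong}) and lemma \ref{lem:fold}, applied to $\delta_{i'}-\delta_i$, the index $i'$ does not have type (II). So $i'=j$, and the cluster of $i$ contains an index $l$ of type (II).

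The two elements of $O_l$ are distinct odd numbers at most $N/3$ which do not divide $c$. By lemma \ref{lem:linear} they lie in $T_s$. But $T_s\equiv T_i\pmod{m_i}$, and
$$T_i=\{m_i,\epsilon_i,|a_i-a_j|,\alpha u,\gamma u\}\quad\text{has image}\quad\{0,\epsilon_i,\epsilon_j,\alpha u,|\gamma u|_{m_i}\}.$$
Since $u$ is even, at most one of these five numbers is odd and does not divide $c$. This is a contradiction.

\subsection{The case $g>1$: vanishing of the index} Now $n=5$. All $\epsilon_i$ divide $c$, and all $i\in Z$ with $a_i\neq0$ have type (I). By lemma \ref{lem:types}(2), these $m_i$ are good, and $\delta_s$ is supported on divisors of $2c$ for both $s\in Z'$.

We apply lemma \ref{lem:vanish} with $k=1$ and $y=0$. For $i\in Z$ with $a_i\neq0$ we have $\Sigma_i>m_i+\epsilon_i\geq2|a_i|$. Let $s\in Z'$. If $s=s(i)$ for some $i$, then $m_i\in T_s$ and $T_s\equiv T_i\pmod{m_i}$. As $\epsilon_i\mid m_i$, a second element of $T_s$ is divisible by $\epsilon_i$, so $\Sigma_s>m_i+\epsilon_i\geq2c$. If there is no such $i$, let $s'$ be the other index of $Z'$. All divisors of $c$ in $P_{s'}$ then equal $c$, so (\ref{eq:odd}) at $s'$ gives $g'=1$. Thus $2c\in T_s$, and again $\Sigma_s>2c$. Therefore $\chi_1=0$.

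\subsection{The case $g>1$: the first Pontryagin class} Suppose $\beta\neq0$, so that section \ref{ss:position} applies. Let $i\in Z$ be such that the opposite cluster contains at most two indices of $Z$. Put $s=s(i)$ and $v=m_i$. We claim that $\delta_i=\delta_s$.

The far even elements of $P_i$ are the $v+e_j$ with $j\in Z$ in the opposite cluster, and $2c=v-e_i$. By (\ref{eq:delta}), the part of $\delta_i$ above $v/2$ is a sum of at most two terms, each of one of the shapes
$$-[v+e],\qquad[(v+e)/2]-[v+e],$$
with $e=e_j$. The part of $\delta_s$ above $v/2$ is zero or one such term, with $e=-e_i$. In lemma \ref{lem:signed}, the two shapes contribute the inverses of $1+v/e$ and $1-v/e$ respectively. These factors have absolute value greater than one. So either both parts are zero and the claim holds, or $\delta_s$ has one term and $\delta_i$ has one or two.

Suppose $\delta_i$ has one term. Since $v$ is odd, exactly one of $w$ and $|w|_v$ is even for each $w>v/2$ in the support. Also $\delta_i-\delta_s\equiv0\pmod v$, and $\delta_i-\delta_s$ has total sum zero on the even numbers. So its total sum above $v/2$ is even. The two terms therefore have the same shape. By lemma \ref{lem:signed} they have the same $e$, and the claim holds.

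Suppose $\delta_i$ has two terms. Lemma \ref{lem:signed} gives $(1+v/f)(1+v/f')=1+v/e$, that is,
\begin{equation}\label{eq:dioph}
e(v+f+f')=ff'.
\end{equation}
Here $e,f,f'$ are odd divisors of $c$, possibly negative, and $v=2c\pm e$. The numbers $|e|+|f|$ and $|e|+|f'|$ are at most the sum of the diameters of the clusters, hence less than $c$. Divide $e,f,f',c,v$ by $\gcd(e,f,f')$. A prime dividing $f$ and $f'$ would divide $e$, by (\ref{eq:dioph}). So $f,f'$ are coprime and $|ff'|\leq c$. On the other hand $|f'|\leq c/2$, so
$$|v+f+f'|\geq2c-|e|-|f|-|f'|>c/2.$$
Hence $|e|=1$, and $2c\leq(|f|+1)(|f'|+1)$. If $|f|,|f'|\geq3$, this contradicts $|ff'|\leq c$. If, say, $|f|=1$, it contradicts $|e|+|f'|<c$. The claim is proved.

Comparing the products of the odd weights in $\delta_i=\delta_s$ gives $g'=g$, and so
\begin{equation}\label{eq:final}
\delta_i=\delta_{s(i)}=[2c/g]-[2c]+[g\epsilon_i]-[\epsilon_i].
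\end{equation}
In particular $2c\in P_i$. So there is $j\in Z$ in the opposite cluster with $|a_i-a_j|=2c$, and then $\epsilon_j=\epsilon_i$.

If $Z$ has two indices in each cluster, (\ref{eq:final}) also holds for $j$. Then $\zeta$ takes the same value at $a_i$, $c$ and $-c$, so $\beta=0$. Otherwise we take $i$ in the cluster with three indices of $Z$. All three are at distance $2c$ from $a_j$, so $Z^{S^1}=F_i\sqcup F_j$ and $T_i(Z)=\{2c/g\}$. For $w\in T_j(Z)$, the submanifold $Y_w(j)\subset Z$ contains both components, so $w$ divides $2c/g$. But by (\ref{eq:product}) the three elements of $T_j(Z)$ have product $(2c)^3/g$. This contradicts $g>1$. Hence $\beta=0$, and proposition \ref{p:sphere} is proved. \qed

\section{Application to homotopy projective spaces}\label{s:application}

We recall two facts from surgery theory. For $n\geq3$, infinitely many total Pontryagin classes occur among closed smooth manifolds homotopy equivalent to $\CC\PP^n$. Each of these classes belongs to only finitely many diffeomorphism types. See \cite{Wall}, section 14C, and the introduction of \cite{Des}.

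\begin{cor}\label{c:finite}
Let $n=5$ or $6$. Of the infinitely many diffeomorphism types of homotopy $\CC\PP^n$'s, only finitely many admit a nontrivial smooth circle action. On each of the others, every Riemannian metric has finite isometry group.
\end{cor}
\begin{proof}
The first assertion follows from corollary \ref{c:main} and the facts just recalled. The isometry group of a closed manifold is a compact Lie group acting smoothly, and if it is infinite it contains a circle.
\end{proof}

\begin{thebibliography}{Jang}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, {\em The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem[AH]{AH} M. F. Atiyah and F. Hirzebruch, {\em Spin-manifolds and group actions}, in Essays on Topology and Related Topics, Springer, 1970, 18--28.

\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, {\em The index of elliptic operators: III}, Ann. of Math. 87 (1968), 546--604.

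\bibitem[Br]{Br} G. E. Bredon, {\em Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem[Dej]{Dej} I. J. Dejter, {\em Smooth $S^1$-manifolds in the homotopy type of $\CC P^3$}, Michigan Math. J. 23 (1976), 83--95.

\bibitem[Des]{Des} A. Dessai, {\em Homotopy complex projective spaces with $Pin(2)$-action}, Topology Appl. 122 (2002), 487--499.

\bibitem[DW]{DW} A. Dessai and B. Wilking, {\em Torus actions on homotopy complex projective spaces}, Math. Z. 247 (2004), 505--511.

\bibitem[DL]{DL} K. H. Dovermann and R. D. Little, {\em Cohomology complex projective space with degree one codimension-two fixed submanifolds}, Pacific J. Math. 173 (1996).

\bibitem[GM]{GM} M. Goresky and R. MacPherson, {\em On the spectrum of the equivariant cohomology ring}, Canad. J. Math. 62 (2010), 262--283.

\bibitem[Ha]{Ha} A. Hattori, {\em $Spin^c$-structures and $S^1$-actions}, Invent. Math. 48 (1978), 7--31.

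\bibitem[HY]{HY} A. Hattori and T. Yoshida, {\em Lifting compact group actions in fiber bundles}, Japan. J. Math. 2 (1976), 13--25.

\bibitem[Hs]{Hs} W.-Y. Hsiang, {\em Cohomology Theory of Topological Transformation Groups}, Springer, 1975.

\bibitem[Ja]{Ja} D. M. James, {\em Smooth $S^1$ actions on homotopy $\CC P^4$'s}, Michigan Math. J. 32 (1985), 259--266.

\bibitem[Jang]{Jang} D. Jang, {\em Circle actions on 6-dimensional oriented manifolds with 4 fixed points}, arXiv:2204.10998.

\bibitem[Ma]{Ma} M. Masuda, {\em On smooth $S^1$-actions on cohomology complex projective spaces. The case where the fixed point set consists of four connected components}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 127--167.

\bibitem[Pe1]{Pe1} T. Petrie, {\em Smooth $S^1$ actions on homotopy complex projective spaces and related topics}, Bull. Amer. Math. Soc. 78 (1972), 105--153.

\bibitem[Pe2]{Pe2} T. Petrie, {\em Torus actions on homotopy complex projective spaces}, Invent. Math. 20 (1973), 139--146.

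\bibitem[TW]{TW} E. Tsukada and R. Washiyama, {\em $S^1$-actions on cohomology complex projective spaces with three components of the fixed point sets}, Hiroshima Math. J. 9 (1979), 41--46.

\bibitem[Wall]{Wall} C. T. C. Wall, {\em Surgery on Compact Manifolds}, Academic Press, 1970.

\bibitem[Wa]{Wa} K. Wang, {\em Differentiable circle group actions on homotopy complex projective spaces}, Math. Ann. 214 (1975), 73--80.

\bibitem[Yo]{Yo} T. Yoshida, {\em On smooth semifree $S^1$ actions on cohomology complex projective spaces}, Publ. RIMS Kyoto Univ. 11 (1976), 483--496.

\end{thebibliography}

\end{document}
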